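\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\lql}{\overline{\Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\GSO}{\mathrm{GSO}}
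\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\GPin}{\mathrm{GPin}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm c}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\simil}{\mathrm{sim}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\qst}{{\qq_{\St}}}
\newcommand{\Sbad}{S_{\mathrm{bad}}}
\newcommand{\hG}{\widehat G}
\newcommand{\hT}{\widehat T}
\newcommand{\LG}{{}^LG}
\newcommand{\eps}{\varepsilon}

\title[Galois representations for even orthogonal similitude groups]
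{A short proof of the Kret--Shin theorem on Galois representations for even orthogonal similitude groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kret and Shin attached $\GSpin_{2n}$-valued Galois representations to cohomological cuspidal representations of quasi-split $\GSO_{2n}$ with a Steinberg component, under a regularity condition at infinity. We give a simpler proof of their theorem, including all of its local assertions. The sum and the difference of the two half-spin characters are determined up to sign by the standard representation and the spinor norm. Connectedness fixes the two signs globally, and positivity fixes them at each unramified prime. The proof uses no $L$-packets for similitude groups, no transfer of automorphic representations to inner forms of $\GSO_{2n}$ or to larger fields, no coherent cohomology, and no division into cases according to the Galois image.
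\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a number field $F$. Fix a prime $\ell$ and an isomorphism $\iota\colon\C\simeq\lql$. In the formulation of Buzzard and Gee \cite{BG}, and up to semisimplicity of Frobenius, one direction of the Langlands correspondence reads as follows.

\begin{conjecture}\label{conj}
For each $L$-algebraic cuspidal automorphic representation $\pi$ of $G(\A_F)$ there is a Galois representation $\rho_\pi\colon\Gal(\overline F/F)\to\LG(\lql)$ such that $\rho_\pi(\Frob_\qq)_{\sss}$ lies in the Satake class of $\pi_\qq$ for almost all primes $\qq$.
\end{conjecture}

For classical groups over totally real fields, many cases follow from Arthur's transfer to $\GL_N$ \cite{Art13} and the results for self-dual representations collected in \cite{BLGGT}. For $\SO_{2n}$ this method sees Frobenius classes only up to an outer automorphism. For a similitude group the dual group is a general spin group, and a further sign is lost. Assuming a Steinberg component, Kret and Shin recovered the missing information from Shimura varieties, first for $\GSp_{2n}$ \cite{KS1} and then for $\GSO_{2n}$ \cite{KS2}. More recently Ta\"\i bi \cite{Tai} has constructed $\GSpin$-valued representations in level one over $\Q$, and the local outer ambiguity for $\SO_{2n}$ has been removed using Fargues--Scholze parameters (see \cite{DHKZ} and the work of Peng cited there). We know of no proof of the main theorem of \cite{KS2} other than the original one. The purpose of this paper is to give a simpler one.

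From now on $F$ is totally real, $n\ge3$, and $d:=n(n-1)/2$. There are two cases.
\begin{itemize}[leftmargin=1in]
\item[($n$ \textbf{even})] Put $E=F$, and let $G^*$ be the split group $\GSO_{2n}$.
\item[($n$ \textbf{odd})] Fix a CM quadratic extension $E/F$, and let $G^*$ be the quasi-split outer form of $\GSO_{2n}$ attached to it.
\end{itemize}
The kernel $G_0$ of the similitude character $\simil\colon G^*\to\Gm$ is a quasi-split form of $\SO_{2n}$. We write $\hG=\GSpin_{2n}$ and $\LG=\hG\rtimes\Gal(E/F)$ for the dual group and the $L$-group of $G^*$. The group $\hG$ has a standard representation $\std$, a spinor norm $\cN$, and two half-spin representations $\spin^\pm$. The conditions on a cuspidal automorphic representation $\pi$ of $G^*(\A_F)$ are these.
\begin{itemize}[leftmargin=1in]
\item[\textbf{(St)}] At some finite place $\qst$, the component $\pi_{\qst}$ is a character twist of the Steinberg representation.
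\item[\textbf{(L-coh)}] The twist $\tilde\pi:=\pi|\simil|^{-d/2}$ is cohomological for an irreducible algebraic representation $\xi=\otimes_{y\colon F\hookrightarrow\C}\,\xi_y$.
\item[\textbf{(std-reg)}] For each $y$, the image under $\std$ of the infinitesimal character of $\xi_y$ is regular.
\end{itemize}
Let $\Sbad$ consist of $2$, the primes ramified in $F$, and the primes below a place where $\pi$ is ramified. Put $S=\Sbad\cup\{\ell\}$. An embedding $x\colon E\hookrightarrow\C$ above $y$ identifies $G^*\otimes_{F,y}\C$ with $\GSO_{2n}$. We write $\lambda_x$ for the resulting highest weight of $\xi_y$, and $\varrho$ for half the sum of the positive roots. These, like $\simil$, are viewed as (rational) cocharacters of $\hG$.

\begin{thmx}[Kret--Shin]\label{thm:A}
Let $\pi$ satisfy \textup{(St)} and \textup{(L-coh)}, and assume either \textup{(std-reg)} or Hypothesis~\ref{hyp}. There is a semisimple Galois representation
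\[
\rho_\pi\colon\Gal(\overline F/F)\to\LG(\lql),
\]
unique up to $\hG$-conjugacy, with the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item At every prime $\qq$ not above $S$, it is unramified and $\rho_\pi(\Frob_\qq)_{\sss}$ is $\hG$-conjugate to the Satake parameter of $\pi_\qq$.
\item At the same primes, its projection to $\SO_{2n}\rtimes\Gal(E/F)$ gives, up to $\SO_{2n}$-conjugacy, the Satake parameters of a cuspidal representation $\pi^\flat\subset\pi$ of $G_0(\A_F)$. The character $\cN\circ\rho_\pi$ corresponds to the central character of $\pi$.
\item At every $\qq|\ell$, the restriction $\rho_{\pi,\qq}$ is de Rham. In addition:
\begin{enumerate}[label=\textup{(\alph*)}]
\item its Hodge--Tate cocharacter at an embedding $\iota x$ inducing $\qq$ is $\lambda_x+\varrho-\frac d2\,\simil$;
\item if $\pi_\qq$ has a nonzero vector fixed by a hyperspecial (resp.\ Iwahori) subgroup, then a twist of $\rho_{\pi,\qq}$ by a character of order at most $2$ is crystalline (resp.\ semistable);
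\item it is crystalline if $\ell\notin\Sbad$.
\end{enumerate}
\item It is odd: every complex conjugation has trace $-n$ on the Lie algebra of $\Spin_{2n}$.
\item The Zariski closure of the image of $\Gal(\overline F/E)$ in $\PSO_{2n}$ is $\PSO_{2n}$, a reducibly embedded $\SO_{2n-1}$, or the image of a principal $\SL_2$. When $n=4$ it may also be $G_2$, or $\SO_7$ embedded by its projective spin representation.
\item A semisimple $\LG$-valued Galois representation $\rho'$ is $\hG$-conjugate to $\rho_\pi$ as soon as $\rho'(\Frob_\qq)_{\sss}$ and $\rho_\pi(\Frob_\qq)_{\sss}$ are $\hG$-conjugate for almost all $\qq$.
\end{enumerate}
\end{thmx}

\begin{remark}
This is \cite[Thm.~A]{KS2}, where $\lambda_x+\varrho$ is denoted $\mu_{\mathrm{Hodge}}(\xi_y)$. Hypothesis~\ref{hyp} asks for an $\OO_{2n}$-valued Galois representation and is implied by the hypothesis made there. Like the original, our proof uses \cite{Art13} and inherits its conditional status; see \cite{AGIKMS}, which reduces the outstanding assumptions to the twisted weighted fundamental lemma.
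\end{remark}

We keep the overall plan of Kret and Shin. Transfer to $\GL_{2n}$ gives a candidate $r$ for $\std\circ\rho_\pi$, and the central character gives a candidate $\omega$ for $\cN\circ\rho_\pi$. Two Shimura varieties, analysed with the formula of Kisin--Shin--Zhu \cite{KSZ}, give candidates $V^\pm$ for multiples of $\spin^\pm\circ\rho_\pi$. Condition (St) suppresses endoscopy and puts a regular unipotent element in the Zariski closure of the image of $r$. What changes is the passage from these objects to the theorem. It rests on the classical identity
\[
(\Tr\spin^+\pm\Tr\spin^-)^2=(\pm1)^n\,\cN\cdot\det(1\pm\std),
\]
which shows that $r$ and $\omega$ determine everything except two signs. There are four simplifications.

\emph{Construction.} On a connected algebraic group the two signs are constant. The first is $+$ because it is so at the identity, and the second can be changed by the outer automorphism. This produces $\rho_\pi|_{\Gal(\overline F/E)}$ with the correct $\std$, $\cN$, $\spin^+$ and $\spin^-$ in one step (Proposition~\ref{prop:glue}). It replaces the case analysis of \cite[\S\S5, 10]{KS2}. The classification of subgroups containing a regular unipotent element is needed only to write down the list in (A5).

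\emph{All unramified primes.} At a given prime, the trace formula computes an average, with positive weights, over representations nearly equivalent to $\pi$. An average of numbers $\pm z$ equals $z$ only if each of them does (Lemma~\ref{lem:average}). This remark replaces \cite[\S11]{KS2} and its use of Xu's global $L$-packets \cite{Xu18}.

\emph{Hodge--Tate cocharacters.} Given $r$ and $\omega$, there are at most two candidates, and the wrong one violates the crude bound on Hodge--Tate weights that holds for any smooth variety. So the Hodge numbers of the Shimura varieties, computed in \cite[\S9]{KS2} by coherent cohomology, are not needed.

\emph{The cohomology.} We read the point count on $G^*$ itself, so $\pi$ is never transferred to an inner form. We do not compute the multiplicity of $V^\pm$ or the degree in which it occurs, and we do not appeal to temperedness at finite places. It is enough that all contributing degrees have the same parity. This follows from purity, by an argument going back to Kottwitz \cite{Kot92a}.

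No statement of \cite{KS2} is used, and from \cite{KS1} we quote only the simple trace formula with fixed central character. The remaining inputs are general theorems, stated where they are applied. Two of them play a role that they do not play in \cite{KS2}. A proposition of M\oe glin shortens the argument with cuspidal supports in \cite[App.~B]{KS2}. For (A3)(c) with $F=\Q$, Lan's compactified Kuga families take the place of automorphic base change.

\subsection*{Structure of the paper}
Section~\ref{s:notation} fixes conventions, and Sections~\ref{s:spin} and~\ref{s:unip} contain all the group theory. The representations $r$ and $V^\pm$ are obtained in Sections~\ref{s:SO} and~\ref{s:Sh}. They are combined over $E$ in Section~\ref{s:construction}. Section~\ref{s:main} descends to $F$ and verifies (A1)--(A6).

\section{Notation and preliminaries}\label{s:notation}

\begin{itemize}
\item We identify $\C$ with $\lql$ by $\iota$, and algebraic groups over this field with their points. The identity component of $H$ is $H^0$. The symbol $\sim$ means $\hG$-conjugacy.
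\item $\Gamma_k$ is the absolute Galois group of $k$, and $\chi_{E/F}\colon\Gamma_F\to\{\pm1\}$ has kernel $\Gamma_E$. The letter $\pp$ denotes a prime of $E$, with norm $q_\pp$, above the prime $\qq$ of $F$.
\item Frobenius elements are geometric and correspond to uniformizers. The cyclotomic character has Hodge--Tate weight $-1$.
\item Galois representations are continuous and almost everywhere unramified. Those with values in $\LG$ commute with the maps to $\Gal(E/F)$. Semisimple means that the Zariski closure of the image is reductive.
\item As in \cite{KS2}, the properties in (A3) are tested in the representations of $\hG$, so they concern the restriction to $\Gamma_{E_\pp}$. If $\qq$ is unramified in $E$, it is the same to test them on $\Gamma_{F_\qq}$ in the representations of $\LG$. (If $\qq$ is ramified, $\chi_{E/F}$ itself is not semistable on $\Gamma_{F_\qq}$.)
\item A representation of a $p$-adic group is unramified if some hyperspecial subgroup fixes a nonzero vector. In particular $E$ is unramified outside $\Sbad$. Two automorphic representations are \emph{nearly equivalent} if almost all their components are isomorphic.
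\item If $\tau_\qq$ is an unramified representation of $G^*(F_\qq)$ with parameter $\phi$, we put $s_\qq(\tau)=\phi(\Frob_\qq)\in\LG$ and $s_\pp(\tau)=\phi(\Frob_\pp)\in\hG$. If $\qq$ splits as $\pp\pp^c$, then $s_{\pp^c}(\tau)\sim\theta(s_\pp(\tau))$, with $\theta$ as in \S\ref{s:spin}.
\end{itemize}

\begin{lemma}\label{lem:prelim}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a cuspidal representation $\tau$ of $G^*(\A_F)$ there is a cuspidal representation $\tau^\flat$ of $G_0(\A_F)$ such that each $\tau^\flat_v$ is a summand of $\tau_v|_{G_0(F_v)}$. If $\tau_v$ is unramified, has Iwahori-fixed vectors, or is a twist of Steinberg, then the same is true of $\tau_v^\flat$. In the first case the Satake parameter of $\tau_v^\flat$ is the projection of that of $\tau_v$. If $\tau_v^\flat$ is tempered, then $\tau_v$ is essentially tempered.
\item Let $G$ be $G_0$ or an inner form of $G^*$, and let $v$ be a finite place where its adjoint group is isotropic. A discrete automorphic representation of $G(\A_F)$ whose component at $v$ is a character is itself a character.
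\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict the forms in $\tau$ to $G_0(\A_F)$ and project onto an irreducible cuspidal summand. The product of $G_0(F_v)$ and the center is normal of finite index in $G^*(F_v)$. So $\tau_v|_{G_0(F_v)}$ is a finite sum of $G^*(F_v)$-conjugates of $\tau_v^\flat$. The two groups have the same flag varieties, so principal series restrict to principal series and Steinberg to Steinberg. The assertions follow.

(ii) Let $G_{\mathrm{sc}}$ be the simply connected cover of the derived group. The group $G_{\mathrm{sc}}(F_v)$ is perfect, so it acts trivially. By strong approximation so does $G_{\mathrm{sc}}(\A_F)$, whose image contains all commutators.
\end{proof}

Fix $\pi$ satisfying (St) and (L-coh), and $\pi^\flat$ as in the lemma. If $\xi_y$ has central character $z\mapsto z^w$, then $\tilde\pi_y$ has central character $z\mapsto z^{-w}$. By the unit theorem $w$ does not depend on $y$. So the central character of $\pi$ is $|\cdot|^{d-w}$ times a character of finite order with sign $(-1)^w$ at each real place. Let $\omega$ be the corresponding character of $\Gamma_F$. It has Hodge--Tate weight $w-d$, and
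\begin{equation}\label{eq:omega}
\omega(\Frob_\qq)=\cN(s_\qq(\pi)),\qquad \omega(c)=(-1)^d
\end{equation}
for every $\qq$ not above $S$ and every complex conjugation $c$.

\section{The group $\GSpin_{2n}$ and its half-spin characters}\label{s:spin}

Let $\GPin_{2n}$ be the group generated by the non-isotropic vectors in the Clifford algebra of a quadratic space of dimension $2n$. Its even part is $\hG$. The homomorphism $\std\colon\GPin_{2n}\to\OO_{2n}$ sends a vector to the reflection in it. Its kernel is the group of scalars, and $\std^{-1}(\pm1)$ is the center $Z$ of $\hG$. The spinor norm is $\cN(g)=g\beta(g)$, where $\beta$ reverses products of vectors. We have the central extension
\begin{equation}\label{eq:cover}
1\to\{\pm1\}\to\GPin_{2n}\xrightarrow{(\std,\cN)}\OO_{2n}\times\Gm\to1 .
\end{equation}
The product $\zeta\in Z$ of the vectors of an orthogonal basis anticommutes with every vector, so
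\begin{equation}\label{eq:zeta}
\zeta g\zeta^{-1}=-g\qquad(g\in\GPin_{2n}\setminus\hG).
\end{equation}
If $\std(g)$ is an involution whose $(-1)$-eigenspace has dimension $n$, then $g$ is a product of $n$ orthogonal vectors. In that case $\beta(g)=(-1)^dg$, that is,
\begin{equation}\label{eq:square}
g^2=(-1)^d\cN(g).
\end{equation}

The pinned outer automorphism $\theta$ of $\hG$ is conjugation by a vector $\vartheta$ with $\vartheta^2=\cN(\vartheta)=1$. For odd $n$ we identify $\LG$ with $\GPin_{2n}$ by sending the generator of $\Gal(E/F)$ to $\vartheta$. Then $\std$ identifies the $L$-group of $G_0$ with $\OO_{2n}$. For both parities, $\std$ and $\cN$ are dual to the inclusions of $G_0$ and of the center in $G^*$.

We use coordinates $(s_0,\dots,s_n)$ on the maximal torus $\hT\subset\hG$ in which $\std$ has weights $s_1^{\pm1},\dots,s_n^{\pm1}$ and
\[
\cN=s_0^2s_1\cdots s_n,\qquad\theta(s_0,\dots,s_n)=(s_0s_n,s_1,\dots,s_{n-1},s_n^{-1}).
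\]
The weights of $\spin^+$ (resp.\ $\spin^-$) are $s_0\prod_{i\in I}s_i$, with $I\subset\{1,\dots,n\}$ of even (resp.\ odd) size. The highest weights $\mu_+,\mu_-$ are $s_0s_1\cdots s_n$ and $s_0s_1\cdots s_{n-1}$ in some order. They are exchanged by $\theta$, and they are minuscule cocharacters of $\GSO_{2n}$. As cocharacters of $\hT$, we have $\simil=(1,0,\dots,0)$ and $\varrho=(-d/2,n-1,\dots,1,0)$.

Define two class functions on $\hG$ by $\Delta_\pm=\Tr\spin^+\pm\Tr\spin^-$. On $\hT$ they equal $s_0\prod_{i=1}^n(1\pm s_i)$. Therefore
\begin{equation}\label{eq:Delta}
\Delta_\pm^2=(\pm1)^n\,\cN\cdot\det(1\pm\std),\qquad\Delta_\pm\circ\theta=\pm\Delta_\pm .
\end{equation}

\begin{lemma}\label{lem:average}
Let $g,g_1,\dots,g_k\in\hG$ be semisimple elements with the same spinor norm and the same characteristic polynomial in $\std$. Let $a_1,\dots,a_k$ be positive real numbers with sum $1$. If
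\[
\Tr\spin^\eps(g)=\sum_i a_i\Tr\spin^\eps(g_i)\qquad\text{for both signs }\eps,
\]
then $g_i\sim g$ for every $i$.
\end{lemma}

\begin{proof}
Let $\Delta$ be $\Delta_+$ or $\Delta_-$. By \eqref{eq:Delta} we have $\Delta(g_i)=e_i\Delta(g)$ with $e_i=\pm1$, and by assumption $\sum_ia_i(1-e_i)\Delta(g)=0$. So either $\Delta(g)=0$ or all $e_i$ are $1$. In both cases $\Delta(g_i)=\Delta(g)$. Thus $g_i$ and $g$ have the same trace in $\spin^\pm$, in $\cN^{\pm1}$ and in the exterior powers of $\std$. The highest weights of these representations generate the monoid of dominant weights, so their characters separate semisimple classes.
\end{proof}

\section{Subgroups containing a regular unipotent element}\label{s:unip}

A unipotent element of $\SO_{2n}$ is regular if its Jordan blocks have sizes $2n-1$ and $1$. Call a homomorphism to $\OO_{2n}$ \emph{principal} if the Zariski closure of its image is reductive and contains such an element. This property passes to subgroups of finite index. A homomorphism $\rho$ to $\GPin_{2n}$ is called principal if $\std\circ\rho$ is.

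\begin{lemma}\label{lem:unip}
Let $M\subset\OO_{2n}$ be a reductive subgroup containing a regular unipotent element.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $M^0$ is semisimple, and $M\cap\SO_{2n}\subset\{\pm1\}M^0$.
\item If $\det(1-m)=0$ for all $m\in M^0$, then $M$ commutes with a reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete the logarithm $e$ of the unipotent element to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak m=\operatorname{Lie}M$. The triple acts on the standard representation by $\mathrm{Sym}^{2n-2}\oplus\mathbf 1$. Its centralizer in $\OO_{2n}$ is therefore $C=\{\pm1,\pm\varsigma\}$, where $\varsigma$ is the reflection in the fixed line.

The eigenvalues of $h$ are $0,0,\pm2,\dots,\pm(2n-2)$. Hence $h$ is regular in $\mathfrak{so}_{2n}$, and its centralizer $\mathfrak t$ in $\mathfrak m$ is a Cartan subalgebra. Since $\operatorname{ad}h$ has even eigenvalues, the centralizer of $e$ in $\mathfrak m$ has the same dimension as $\mathfrak t$. So the triple is a principal triple of $\mathfrak m$. By \cite{Kos}, all such triples are conjugate under $M^0$, and $e$ (resp.\ $f$) has a nonzero component in each simple (resp.\ negative simple) root space. The first fact gives $M=M^0(M\cap C)$. The center of $M^0$ lies in $C$, and $C\cap\SO_{2n}=\{\pm1\}$, so (i) follows. The second fact shows that $\mathfrak t$, $e$ and $f$ generate $\mathfrak m$.

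Under the assumption of (ii), $\mathfrak t$ has a zero weight in the standard representation. A corresponding vector lies in the nondegenerate plane $\ker h$, on which $\mathfrak t$ acts by two opposite weights. So $\mathfrak t$ kills this plane, and in particular the fixed line. Thus $\varsigma$ commutes with $\mathfrak t$, $e$, $f$ and $C$, and hence with $M$.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $r\colon\Gamma_E\to\SO_{2n}$ be a principal Galois representation, let $\omega$ be a character of $\Gamma_E$, and let $V^\pm$ be semisimple representations of $\Gamma_E$ of dimension $2^{n-1}m_\pm$, with $m_\pm\in\Z_{>0}$. Suppose that for almost every $\pp$ there is an $s\in\hT$ such that the characteristic polynomials of $\Frob_\pp$ in $r$, $\omega$, $V^\pm$ are those of $s$ in $\std$, $\cN$, $(\spin^\pm)^{\oplus m_\pm}$. Then, after conjugating $r$ in $\OO_{2n}$, there is a Galois representation $\rho\colon\Gamma_E\to\hG$ with
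\[
\std\circ\rho=r,\qquad\cN\circ\rho=\omega,\qquad(\spin^\pm\circ\rho)^{\oplus m_\pm}\simeq V^\pm .
\]
\end{proposition}

\begin{proof}
Put $L=\OO_{2n}\times\Gm\times\GL(V^+)\times\GL(V^-)$. After choosing bases, the four representations of $\hG$ define a closed embedding $J\colon\hG\to L$, and $J(Z)$ is central in $L$. Let $H\subset L$ be the Zariski closure of the image of $\Gamma_E$, a reductive group. We denote its four projections again by $r,\omega,V^\pm$. We must conjugate $H$ into $J(\hG)$.

The map that sends $s\in\hT$ to the four characteristic polynomials of $J(s)$ is a finite morphism to the variety of quadruples of monic polynomials with nonzero constant terms. Its image is therefore closed. By the Chebotarev theorem,
\begin{equation}\label{eq:pointwise}
\text{each $h\in H$ has the same four characteristic polynomials as some $J(s)$, $s\in\hT$.}
\end{equation}

Let $A=\{h\in H: r(h)=\pm1\}$. If $h\in A$ is semisimple, then the element $s$ in \eqref{eq:pointwise} lies in $Z$, and so $h=J(s)$. The group $A$ is normal in $H$, hence reductive, so semisimple elements are dense in $A^0$. Thus $A^0\subset J(Z)$. In particular $A$ has no nontrivial unipotent element, and $A\subset J(Z)$. By Lemma~\ref{lem:unip}(i) we have $H=AH'$, where $H'$ is the derived group of $H^0$. Since $A$ is central in $L$, it remains to conjugate $H'$ into $J(\hG)$.

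On the simply connected cover $\widetilde H$ of $H'$, the character $\omega$ is trivial and $r$ lifts to $\tilde r\colon\widetilde H\to\Spin_{2n}$. Consider the functions
\[
D_\pm=m_+^{-1}\Tr V^+\pm m_-^{-1}\Tr V^-
\]
on $\widetilde H$. By \eqref{eq:pointwise} and \eqref{eq:Delta} we have $D_\pm^2=(\Delta_\pm\circ\tilde r)^2$. The variety $\widetilde H$ is irreducible, so $D_\pm=e_\pm\,\Delta_\pm\circ\tilde r$ with constant signs $e_\pm$. Evaluating at the identity gives $e_+=1$. Conjugating $\tilde r$ by $\vartheta$ and $r$ by $\std(\vartheta)$ if necessary, we also get $e_-=1$. Now $V^\pm$ and $(\spin^\pm\circ\tilde r)^{\oplus m_\pm}$ are representations of $\widetilde H$ with the same character. After a change of bases they are equal, and $H'=J(\tilde r(\widetilde H))$.
\end{proof}

We call $\rho$ and $\rho'$ \emph{locally conjugate} if $\rho(\gamma)_{\sss}\sim\rho'(\gamma)_{\sss}$ for a dense set of $\gamma$.

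\begin{proposition}\label{prop:unique}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\rho\colon\Gamma_E\to\hG$ be a principal Galois representation and $\chi\colon\Gamma_E\to\{\pm1\}$ a character. If $\chi\rho$ and $\rho$ are locally conjugate, then $\chi=1$.
\item Let $\rho,\rho'\colon\Gamma_F\to\LG$ be locally conjugate semisimple Galois representations, with $\rho$ principal. Then $\rho$ and $\rho'$ are $\hG$-conjugate.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $H\subset\hG\times\{\pm1\}$ be the Zariski closure of the image of $(\rho,\chi)$. Conjugacy of semisimple parts is a closed condition, so $(eg)_{\sss}\sim g_{\sss}$ for all $(g,e)\in H$. By Lemma~\ref{lem:unip}(i), each connected component of $H$ contains a point $(z,e)$ with $z\in Z$. Then $ez\sim z$ forces $e=1$.

(ii) We have $\cN\circ\rho=\cN\circ\rho'$. The orthogonal representations $\std\circ\rho$ and $\std\circ\rho'$ are isomorphic, hence conjugate in $\OO_{2n}$. By \eqref{eq:cover}, $\rho'=\chi\cdot g\rho g^{-1}$ for some $g\in\GPin_{2n}$ and some character $\chi\colon\Gamma_F\to\{\pm1\}$.

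Suppose $g\notin\hG$. On the open subgroup $\Gamma_E\cap\ker\chi$ we have $\Delta_-\circ\rho=\Delta_-\circ\rho'=-\Delta_-\circ\rho$. By \eqref{eq:Delta}, $\det(1-\std\circ\rho)$ vanishes there. Lemma~\ref{lem:unip}(ii) gives a reflection commuting with $\std\circ\rho$. Multiplying $g$ on the right by a lift of this reflection affects only $\chi$.

So we may assume that $g\in\hG$, and then that $g=1$. By (i), $\chi$ is trivial on $\Gamma_E$. Hence either $\rho'=\rho$, or $\rho'=\chi_{E/F}\,\rho=\zeta\rho\zeta^{-1}$ by \eqref{eq:zeta}.
\end{proof}

\section{On orthogonal Galois representations}\label{s:SO}

Let $\nu_b$ be the irreducible representation of $\SL_2$ of dimension $b$, and let $\rec$ be the local Langlands correspondence for general linear groups. We use three facts about a cuspidal representation $\sigma$ of $G_0(\A_F)$. Its local components are considered up to outer automorphism.
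\begin{enumerate}[label=(Ar\arabic*),leftmargin=.6in]
\item There is a parameter $\psi=\boxplus_i\,\Pi_i\boxtimes\nu_{b_i}$ of total dimension $2n$, depending only on the near equivalence class of $\sigma$. Here the $\Pi_i$ are unitary self-dual cuspidal representations of general linear groups. Each $\sigma_v$ is a constituent of a member of the packet of $\psi_v=\oplus_i\,\rec(\Pi_{i,v})\boxtimes\nu_{b_i}$ \cite[Thm.~1.5.2]{Art13}.
\item If all $b_i$ equal $1$, then $\sigma_v$ is a constituent of the parabolic induction of an essentially square-integrable representation of a Levi subgroup whose $L$-parameter, composed with $\std$, is $\psi_v$. This is the construction of these packets \cite[\S\S1.5, 2.2, 2.4]{Art13}.
\item Let $v$ be finite, and let $\sigma_v$ be a constituent of the principal series induced from a character with parameter $\phi$. Then $\std\circ\phi$ is isomorphic to the representation $\gamma\mapsto\psi_v(\gamma,d_\gamma,d_\gamma)$ of the Weil group, where $d_\gamma=\operatorname{diag}(|\gamma|^{1/2},|\gamma|^{-1/2})$.
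\end{enumerate}
Fact (Ar3) is a case of M\oe glin's result that the extended cuspidal support is constant on an Arthur packet and given by its parameter \cite[Prop.~4.1]{Moe}; her packets agree with Arthur's by \cite{Xu17}. The result is stated for bounded $\psi_v$. Other packets are by definition parabolically induced from twists of bounded ones, and induction preserves cuspidal support.

\begin{proposition}\label{prop:transfer}
The parameter of $\pi^\flat$ has all $b_i=1$. Put $\Pi=\boxplus_i\Pi_i$. The monodromy operator of $\rec(\Pi_\qst)$ has Jordan blocks of sizes $2n-1$ and $1$, so $\Pi$ is either cuspidal or has two summands of these degrees. If $\tau$ is a cuspidal representation of $G^*(\A_F)$ nearly equivalent to $\tilde\pi$, then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau_\infty$ is essentially tempered;
\item whenever $\tau_\qq$ is unramified, $\Pi_\qq$ is unramified with Satake parameter $\std(s_\qq(\tau))$.
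\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi_\qst$ as a sum of terms $\phi|\cdot|^u\boxtimes\nu_a\boxtimes\nu_b$, with $\phi$ bounded and $u\in\R$. We have $|u|<\frac12$, because the $\Pi_{i,\qst}$ are unitary and generic. By (Ar3) applied to the twist of Steinberg, the largest exponent in $\psi_\qst(\gamma,d_\gamma,d_\gamma)$ is $n-1$. So some term has $u+\frac{a+b}2-1=n-1$, whence $u=0$ and $a+b=2n$. Since $ab\le2n$ and $n\ge3$, we get $\{a,b\}=\{1,2n-1\}$.

If $b=2n-1$, then $\psi=(\Pi_1\boxtimes\nu_{2n-1})\boxplus\Pi_2$ for characters $\Pi_1,\Pi_2$ of order at most $2$. Take a prime that splits in $E$, at which both characters are trivial and $\pi^\flat$ is unramified. There $\pi^\flat$ has the Satake parameter of the trivial representation, so it is trivial. This contradicts Lemma~\ref{lem:prelim}(ii) and (St). Hence $(a,b)=(2n-1,1)$. The rest of $\psi_\qst$ has dimension one, and the assertions about $\Pi$ follow.

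The representation $\tau^\flat$ also has parameter $\psi$. At a real place $y$, (Ar2) shows that the infinitesimal character of $\Pi_y$ is the image of that of $\pi^\flat_y$, so it consists of integers. Thus $\psi_y|_{\C^\times}$ is a sum of characters $z^k\bar z^{k'}$ with $k,k'\in\Z$. The bound for unitary generic representations gives $|k+k'|<1$, so $\psi_y$ is bounded. (This is Clozel's purity lemma \cite[Lem.~4.9]{Clo}.) By (Ar2), $\tau^\flat_y$ is tempered, and (i) follows. In (ii), the essentially square-integrable representation given by (Ar2) for $\tau^\flat_\qq$ is unramified. This is possible only for a character of the maximal torus, and (ii) follows.
\end{proof}

\begin{theorem}\label{thm:SO}
Assume \textup{(std-reg)}. There is a Galois representation $r\colon\Gamma_F\to\OO_{2n}$, with determinant $\chi_{E/F}$, that has the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
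\item It is principal.
\item For $\qq$ not above $S$, it is unramified and $r(\Frob_\qq)_{\sss}$ is $\OO_{2n}$-conjugate to $\std(s_\qq(\pi))$.
\item Its Hodge--Tate weights at $\iota x$ are the weights of $\std\circ(\lambda_x+\varrho)$.
\item If $\qq|\ell$ and $\pi_\qq$ is unramified (resp.\ has Iwahori-fixed vectors), then $r|_{\Gamma_{E_\pp}}$ is crystalline (resp.\ semistable).
\item Every complex conjugation has trace $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $\Pi_i$ is self-dual with regular integral infinitesimal character. By \cite[Thm.~2.1.1]{BLGGT} and \cite{Car12,Car14}, it has a semisimple Galois representation $r_i$ which is de Rham above $\ell$, with Hodge--Tate weights given by the infinitesimal character, and whose Frobenius-semisimple Weil--Deligne representation at each finite place $v$ is $\rec(\Pi_{i,v})$. Put $r=\oplus_ir_i$.

The monodromy operator at $\qst$ gives a unipotent element with blocks $2n-1$ and $1$ in the Zariski closure of the image. (If $\qst|\ell$, use that Fontaine's $D_{\mathrm{pst}}$ is a fibre functor on the tensor category generated by $r|_{\Gamma_{F_\qst}}$.) So $r$ is irreducible, or has two constituents of dimensions $2n-1$ and $1$. Each constituent is self-dual. None is symplectic, because a symplectic unipotent element has an even number of blocks of each odd size. Hence $r$ is orthogonal and (R1) holds.

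Property (R3) is clear. Proposition~\ref{prop:transfer}(ii) gives (R2), hence the determinant, and also the crystalline case of (R4). If $\pi_\qq$ has Iwahori-fixed vectors, it lies in a principal series whose parameter is unramified over $E_\pp$. Then (Ar3) gives the semistable case.

Finally, $\Tr r_i(c)\in\{0,\pm1\}$ for a complex conjugation $c$, by \cite{CLH}. So the multiplicity of $-1$ in $r(c)$ is $n-1$, $n$ or $n+1$. It is $n$, since $\det r(c)=\chi_{E/F}(c)=(-1)^n$.
\end{proof}

\begin{hypothesis}\label{hyp}
There is a Galois representation $r\colon\Gamma_F\to\OO_{2n}$, with determinant $\chi_{E/F}$, satisfying \textup{(R1)--(R5)}.
\end{hypothesis}

In view of Lemma~\ref{lem:prelim}(i), this is contained in part (2) of the hypothesis at the end of \cite[\S6]{KS2}. Part (1) of that hypothesis, temperedness at the unramified primes, is not needed. From now on we fix $r$, and make no further use of (std-reg).

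\section{Shimura varieties attached to the half-spin weights}\label{s:Sh}

\subsection*{The Shimura data}
Fix $x\colon E\hookrightarrow\C$, above the place $y$ of $F$, and a sign $\eps$. By the choice of $E$, at each real place $G^*$ has an inner twist $G^c$ that is compact modulo its center: the group of a definite quadratic form. At $y$, use $x$ to view $\mu_\eps$ as a complex cocharacter of a maximal torus of $G^c$, and put $h(z)=\mu_\eps(z)\overline{\mu_\eps(z)}$ for $z\in\C^\times$. Let $G_y$ be the twist of $G^c$ by $\operatorname{Ad}h(i)$.

Inner twists can be prescribed freely away from one finite place \cite[Thm.~1.2, Prop.~2.6]{Kot86}. So there is an inner twist $G$ of $G^*$ which is $G_y$ at $y$, is $G^c$ at the other real places, and is trivial at the finite places other than $\qst$. At those finite places we identify $G$ with $G^*$; this is canonical up to inner automorphisms. Let $X$ be the conjugacy class of the morphism that is $h$ at $y$ and trivial at the other real places. The cocharacter $\mu_\eps$ is minuscule and $\operatorname{Ad}h(i)$ is a Cartan involution, so $(\Res_{F/\Q}G,X)$ is a Shimura datum. It has dimension $d$, and its reflex field is contained in $x(E)$. It is of abelian type, since it is of type $D_n^{\mathbb H}$ and its derived group is a form of a power of $\SO_{2n}$ \cite[2.3.10]{Del}. We regard the Shimura varieties $\Sh_K$ as varieties over $E$. They are proper if $F\ne\Q$.

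\subsection*{Test functions}
Write $\tilde\pi_\qst=\alpha\otimes\St$. The character $\alpha$ factors through the abelianized Galois cohomology group $H^0_{\mathrm{ab}}(F_\qst,G^*)$. So it is constant on stable classes, and it also defines a character of $G(F_\qst)$. For $G'\in\{G^*,G\}$, let $k$ be the $F_\qst$-rank of the adjoint group, and let $f_{\mathrm{EP}}$ be Kottwitz's Euler--Poincar\'e function on $G'_{\mathrm{ad}}(F_\qst)=G'(F_\qst)/F_\qst^\times$. Truncating as in \cite[App.~A]{KS1}, put
\[
f^{G'}_{\St}=(-1)^k\,\alpha^{-1}\cdot\mathbf 1_{\{|\simil|=1\}}\cdot f_{\mathrm{EP}} .
\]
This function has compact support. We give the units of the center $F_\qst^\times$ volume $2$.

\begin{lemma}\label{lem:EP}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The orbital integrals of $f^{G'}_{\St}$ vanish outside the elliptic semisimple classes. Its transfer to every elliptic endoscopic group other than $G^*$ may be taken to be zero, and its transfer to $G^*$ to be a nonzero multiple of $f^{G^*}_{\St}$.
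\item Its trace vanishes on every representation parabolically induced from an admissible representation of a proper Levi subgroup.
\item Let $\sigma$ be irreducible and essentially unitary, and not a character if $k>0$. Then $\Tr\sigma(f^{G'}_{\St})\in\Z_{\ge0}$. The trace is positive for $\sigma=\alpha\otimes\St$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[\S2]{Kot88}, the orbital integral of $f_{\mathrm{EP}}$ is $1$ on elliptic semisimple classes, for the Euler--Poincar\'e measure on the centralizer, and $0$ on all other classes. We have multiplied $f_{\mathrm{EP}}$ by a function that is constant on stable classes. So the regular $\kappa$-orbital integrals vanish for $\kappa\ne1$, and the stable ones agree up to sign on $G$ and $G^*$. This proves (i). The formula for induced characters then gives (ii).

If $\sigma\alpha^{-1}$ has ramified central character, the trace in (iii) is zero. Otherwise a twist $\sigma'$ of $\sigma\alpha^{-1}$ by a power of $|\simil|$ has trivial central character, and is unitary. Put $\eta=(-1)^{\operatorname{val}\circ\,\simil}$. Integrating over the center gives
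\[
\Tr\sigma(f^{G'}_{\St})=(-1)^k\bigl(\Tr\sigma'(f_{\mathrm{EP}})+\Tr(\sigma'\eta)(f_{\mathrm{EP}})\bigr).
\]
By Casselman's theorem \cite[Thm.~2$'$]{Kot88}, $f_{\mathrm{EP}}$ has trace $1$ on the trivial representation, $(-1)^k$ on Steinberg, and $0$ on the other irreducible unitary representations.
\end{proof}

Let $f_\infty$ be the sum of pseudo-coefficients of the discrete series of $G^*(F\otimes\R)$ with the infinitesimal and central characters of $\xi^\vee$. Fix a compact open subgroup $K'=\prod_{v\ne\qst}K_v$ of $G^*(\A_F^{\infty,\qst})$, of volume $1$, which is hyperspecial outside $\Sbad$ and fixes a nonzero vector of $\pi^{\infty,\qst}$. Let $\mathcal A$ be the set of cuspidal representations $\tau$ of $G^*(\A_F)$, with the central character of $\xi^\vee$ at infinity, for which
\[
a_0(\tau):=m(\tau)\,\Tr\tau_\infty(f_\infty)\,\Tr\tau_\qst(f^{G^*}_{\St})\,\dim(\tau^{\infty,\qst})^{K'}\ne0 .
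\]
Here $m(\tau)$ is the multiplicity. The set $\mathcal A$ is finite, since the level and the infinitesimal character are fixed. Let $B\subset\mathcal A$ consist of the representations nearly equivalent to $\tilde\pi$.

By Proposition~\ref{prop:transfer}(i), Lemma~\ref{lem:prelim}(ii) and Lemma~\ref{lem:EP}(iii), we have $a_0(\tau)>0$ for $\tau\in B$. Also $\tilde\pi\in B$, because an essentially tempered cohomological representation of $G^*(F\otimes\R)$ is in the discrete series \cite[III.5.1]{BW}. Put
\[
a(\tau)=a_0(\tau)\Big/\sum_{\tau'\in B}a_0(\tau'),\qquad t_\pp(\tau)=q_\pp^{-d/2}s_\pp(\tau),
\]
so that $t_\pp(\tilde\pi)=s_\pp(\pi)$. The set $B$ and the weights $a(\tau)$ are defined in terms of $G^*$ alone. In particular they do not depend on $x$ or $\eps$.

\subsection*{Cohomology}
Let $K=K_\qst K'\subset G(\A_F^\infty)$ be neat, with $f^G_{\St}$ bi-invariant under $K_\qst$. Since $w$ does not depend on the real place, $\xi$ defines an $\ell$-adic local system $\cL_\xi$. Let $\Hc^i$ be its compactly supported cohomology, and $\IH^i$ its intersection cohomology on the minimal compactification, both in the limit over all levels. They are admissible $G(\A_F^\infty)$-modules with a commuting action of $\Gamma_E$. Traces on $\Hc$ or $\IH$ mean alternating sums over $i$. The following facts are known.
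\begin{enumerate}[label=(C\arabic*),leftmargin=.6in]
\item The space $(\Hc^i)^K$ is unramified at all $\pp$ not above $S$ \cite{LS}.
\item As a $G(\A_F^\infty)$-module, $\IH^i$ is a direct sum of finite parts of discrete automorphic representations \cite{BC,Loo,SaSt}.
\item For almost all $\pp$, the space $(\IH^i)^K$ is unramified and pure of weight $i-w$. This follows from the purity of $\cL_\xi$ \cite[Prop.~5.6.2]{Pin92} and from \cite[\S\S5.3, 5.4]{BBD}.
\end{enumerate}
Our sign conventions can be checked on the datum $(\Gm,z\mapsto z\bar z)$ with $\xi(z)=z^w$. On the line in $\Hc^0$ given by a Hecke character $\tau$, the element $\Frob_p$ acts by $\tau_p(p)^{-1}$, and the Hodge--Tate weight is $-w$.

\begin{lemma}\label{lem:count}
Let $\pp$ lie above $p\notin S$. Let $f'$ be a $K'$-bi-invariant Hecke function on $G(\A_F^{\infty,\qst})$ whose component at $p$ is the unit. There is a constant $C\ne0$ such that, for all large $j$,
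\[
\Tr(\Frob_\pp^j\times f^G_{\St}f'\mid\Hc)=C\sum_{\tau\in\mathcal A}m(\tau)\,\Tr\tau(f_\infty f^{G^*}_{\St}f')\,\Tr\spin^\eps\bigl(t_\pp(\tau)^{-j}\bigr).
\]
\end{lemma}

\begin{proof}
By \cite[Thm.~1]{KSZ}, for large $j$ the left side is a sum, with positive coefficients, of the stable elliptic distributions $ST^H_{\mathrm{ell}}(f^H)$ of the elliptic endoscopic groups $H$. Away from $p$ and $\infty$, the function $f^H$ is a transfer of $f^G_{\St}f'$. By Lemma~\ref{lem:EP}(i), only $H=G^*$ contributes. For this $H$, up to a nonzero constant, $f^H$ is obtained from $f_\infty f^{G^*}_{\St}f'$ by replacing the unit at $p$ with the spherical function whose trace on $\tau_p$ is
\[
q_\pp^{jd/2}\Tr\spin^\eps\bigl(s_\pp(\tau)^{-j}\bigr)=\Tr\spin^\eps\bigl(t_\pp(\tau)^{-j}\bigr);
\]
see \cite[\S7 and p.~193]{Kot90}. This $f^H$ is cuspidal at infinity and satisfies Lemma~\ref{lem:EP}(i) at $\qst$. For such a function, the simple stable trace formula says that $ST^{G^*}_{\mathrm{ell}}$ is the trace on the cuspidal spectrum of $G^*$. (See \cite[\S7]{Art88} and \cite{Kot88}, and \cite[\S6]{KS1} for the version with fixed central character.)
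\end{proof}

\begin{lemma}\label{lem:boundary}
For every $\gamma\in\Gamma_E$ and every $K'$-bi-invariant Hecke function $f'$, the operator $\gamma\times f^G_{\St}f'$ has the same trace on $\Hc$ and on $\IH$.
\end{lemma}

\begin{proof}
We may assume $F=\Q$, and we write $q$ for the prime $\qst$. The boundary of the minimal compactification is a union of Hecke-stable strata $\partial_P$, indexed by the classes of maximal parabolic subgroups $P$ of $G$. At level $K$, the stratum $\partial_P$ is a disjoint union of pieces defined over $E$ and indexed by $P(\Q_q)\backslash G(\Q_q)/K_q$. This decomposition is compatible with the Hecke action as $K$ varies \cite[\S3.7]{Pin92}.

The difference of the two traces is an alternating sum of traces on the modules
\[
U=\varinjlim_{K_q}\Hc^i(\partial_P,\mathrm{IC}(\cL_\xi)),
\]
taken at level $K'$ away from $q$. By the decomposition above, $U$ is the space of sections of an equivariant sheaf on $P(\Q_q)\backslash G(\Q_q)$. So it is induced from the stalk $U_0$ \cite[2.23]{BZ}, and $\gamma\times f'$ acts through an endomorphism of $U_0$. As $U$ is admissible, $U_0$ is an admissible representation of $P(\Q_q)$. On such a representation the unipotent radical acts trivially. Now decompose $U_0$ into generalized eigenspaces for $\gamma\times f'$, and apply Lemma~\ref{lem:EP}(ii) to each.
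\end{proof}

\begin{lemma}\label{lem:padic}
The representation $(\Hc^i)^K$ is de Rham above $\ell$, and its Hodge--Tate weights at $\iota x$ are at least $-\langle\lambda_x,\mu_\eps\rangle$. It is crystalline above $\ell$ if $\ell\notin\Sbad$.
\end{lemma}

\begin{proof}
The local system $\cL_\xi$ is de Rham, with locally constant Hodge--Tate weights \cite[Thms.~1.1, 1.2]{LZ}. By the reciprocity law at special points, its weights at $\iota x$ are the numbers $-\langle\lambda,\mu_\eps\rangle$, where $\lambda$ runs over the weights of $\xi_y$. The smallest is $-\langle\lambda_x,\mu_\eps\rangle$. By \cite[Thm.~1.1]{DLLZ}, the cohomology of a de Rham local system on a smooth variety is de Rham, and is computed with its filtration by the associated de Rham complex. So if the local system has weights in $[a,b]$ and the variety has dimension $d$, the cohomology has weights in $[a,b+d]$. By Poincar\'e duality the same holds with compact supports.

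Let $\ell\notin\Sbad$. For a proper Shimura variety of abelian type with hyperspecial level at $\ell$, the cohomology of $\cL_\xi$ is crystalline \cite[Thm.~3.6.1]{Lov}. This covers $F\neq\Q$.

Let $F=\Q$. Then $G$ is the connected similitude group of a central simple algebra of degree $2n$ with an orthogonal involution \cite[\S\S26, 29]{KMRT}. The algebra is nonsplit over $\R$ because $h(i)^2=-1$, so it is $M_n(D)$ for a definite quaternion algebra $D$. Thus $(G,X)$ comes from a PEL datum of type $D$ on $D^n$, unramified at the odd prime $\ell$. After shrinking $K$ away from $\ell$, the variety $\Sh_K$ is open and closed in the base change to $E$ of the corresponding moduli scheme \cite[\S\S5, 8]{Kot92b}. The representation $D^n$ is faithful and self-dual up to $\simil$. So $\cL_\xi$ is a summand of a Tate twist of the relative cohomology of a power $Y$ of the universal abelian scheme. The Leray spectral sequence degenerates, and hence $(\Hc^i)^K$ is a summand of a Tate twist of $\Hc^*(Y,\lql)$. Up to an isogeny, $Y$ is the generic fibre of the complement of a relative normal crossings divisor in a smooth proper model over $\mathcal O_{E_\pp}$ \cite[Thm.~2.15]{Lan}. The compactly supported cohomology of such a complement is crystalline \cite[\S V]{Fal}.
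\end{proof}

\begin{theorem}\label{thm:Sh}
There is a nonzero semisimple representation $V^{x,\eps}$ of $\Gamma_E$, of dimension $2^{n-1}m$ for some integer $m$, with the following properties.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item At every $\pp$ not above $S$ it is unramified, and for all $j\in\Z$
\[
\Tr(\Frob_\pp^j\mid V^{x,\eps})=m\sum_{\tau\in B}a(\tau)\Tr\spin^\eps\bigl(t_\pp(\tau)^j\bigr).
\]
\item It is de Rham above $\ell$, and crystalline if $\ell\notin\Sbad$. Its Hodge--Tate weights at $\iota x$ are at most $\langle\lambda_x,\mu_\eps\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal A'$ be the finite set of irreducible $G(\A_F^\infty)$-modules that occur in $\IH^*$ and have $K$-fixed vectors. Let $B'\subset\mathcal A'$ consist of those nearly equivalent to $\tilde\pi$. By Lemma~\ref{lem:prelim}(ii), no finite component of $\tilde\pi$ is a character, so no $\sigma\in B'$ is a character. The same lemma, (C2) and Lemma~\ref{lem:EP}(iii) show that $n(\sigma):=\Tr\sigma(f^G_{\St}\mathbf 1_{K'})$ is a nonnegative integer. Put
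\[
W_i=\bigoplus_{\sigma\in B'}\bigl(\Hom(\sigma,\IH^i)^{\sss}\bigr)^{\oplus n(\sigma)},\qquad W=\sum_i(-1)^iW_i .
\]

Let $\pp$ lie above $p\notin S$. Each member of $\mathcal A\setminus B$ or $\mathcal A'\setminus B'$ differs from $\tilde\pi$ at infinitely many places, while each member of $B$ or $B'$ differs from it at only finitely many. So there is a spherical Hecke operator $f'$, away from $S\cup\{p\}$, which acts on $K'$-fixed vectors by $1$ for $B\cup B'$ and by $0$ for the rest of $\mathcal A\cup\mathcal A'$. By Lemma~\ref{lem:boundary},
\begin{equation}\label{eq:W}
\Tr(\gamma\mid W)=\Tr(\gamma\times f^G_{\St}f'\mid\Hc)\qquad(\gamma\in\Gamma_E).
\end{equation}
By Lemma~\ref{lem:count}, there is a constant $C'\ne0$ such that for large $j$
\begin{equation}\label{eq:W2}
\Tr(\Frob_\pp^j\mid W)=C'\sum_{\tau\in B}a(\tau)\Tr\spin^\eps\bigl(t_\pp(\tau)^{-j}\bigr).
\end{equation}
Both sides are linear combinations of functions $j\mapsto z^j$ with $z\ne0$. So they have the same coefficients, and \eqref{eq:W2} holds for all $j\in\Z$.

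Apply this at a prime where (C3) holds. On the right of \eqref{eq:W2}, each coefficient is a positive multiple of $C'$. On the left, the eigenvalues on $W_i$ carry the sign $(-1)^i$, and different $W_i$ have no eigenvalue in common. Hence the set of $i$ with $W_i\ne0$ is nonempty, and all its elements have the same parity. In other words $W=\pm\bigoplus_iW_i$.

Let $V^{x,\eps}$ be the sum of $2^{n-1}$ copies of the dual of $\bigoplus_iW_i$. By \eqref{eq:W} and the linear independence of characters, each irreducible constituent of $\bigoplus_iW_i$ is a subquotient of $(\Hc^*)^K$. So (C1) shows that $V^{x,\eps}$ is unramified outside $S$, and Lemma~\ref{lem:padic} gives (V2). The formula in (V1) is \eqref{eq:W2}, with the constant determined by taking $j=0$.
\end{proof}

\section{Construction over $E$ and compatibility at unramified primes}\label{s:construction}

\begin{proposition}\label{prop:E}
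After conjugating $r$ in $\OO_{2n}$, there is a principal Galois representation $\rho\colon\Gamma_E\to\hG$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\std\circ\rho=r|_{\Gamma_E}$ and $\cN\circ\rho=\omega|_{\Gamma_E}$;
\item $V^{x,\eps}$ is a multiple of $\spin^\eps\circ\rho$, for all $x$ and $\eps$;
\item at every $\pp$ not above $S$, $\rho$ is unramified and $\rho(\Frob_\pp)_{\sss}\sim s_\pp(\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $B$ is finite. So for almost all $\pp$ we have $t_\pp(\tau)\sim s_\pp(\pi)$ for every $\tau\in B$. At these primes, (V1) says that $\Frob_\pp$ has the same characteristic polynomial in $V^{x,\eps}$ as $s_\pp(\pi)$ has in a multiple of $\spin^\eps$. Fix one $x$. By (R1), (R2) and \eqref{eq:omega}, Proposition~\ref{prop:glue} applies to $r|_{\Gamma_E}$, $\omega|_{\Gamma_E}$ and $V^{x,\pm}$. It gives $\rho$ satisfying (i), and (ii) for this $x$. For the other $x$, (ii) follows from the Chebotarev theorem.

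Now let $\pp$ be any prime not above $S$. Since $\spin^+\oplus\spin^-$ is faithful, $\rho$ is unramified at $\pp$. Put $g=\rho(\Frob_\pp)_{\sss}$. All $\tau\in B$ have the same central character, so the $t_\pp(\tau)$ have the same spinor norm. By Proposition~\ref{prop:transfer}(ii), they also have the same characteristic polynomial in $\std$. By (i), (R2) and \eqref{eq:omega}, these invariants are those of $g$. Finally, (ii) and (V1) give
\[
\Tr\spin^\eps(g)=\sum_{\tau\in B}a(\tau)\Tr\spin^\eps(t_\pp(\tau))\qquad(\eps=\pm).
\]
Lemma~\ref{lem:average} shows that $g\sim t_\pp(\tilde\pi)=s_\pp(\pi)$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{lemma}\label{lem:extend}
The representation $\rho$ extends to a principal Galois representation $\rho_\pi\colon\Gamma_F\to\LG$ with $\std\circ\rho_\pi=r$ and $\cN\circ\rho_\pi=\omega$.
\end{lemma}

\begin{proof}
We may assume that $n$ is odd. As in \cite[\S12]{KS2}, we use a complex conjugation $c$, so that $\Gamma_F=\Gamma_E\rtimes\{1,c\}$. Choose $g\in\GPin_{2n}\setminus\hG$ above $(r(c),\omega(c))$. By (R5), \eqref{eq:square} and \eqref{eq:omega}, we have $g^2=1$.

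The representation $\rho_1(\gamma)=g\rho(c\gamma c)g^{-1}$ of $\Gamma_E$ is a second lift of $(r,\omega)$. So $\rho_1=\chi\rho$ for a character $\chi$ with values in $\{\pm1\}$. For $\pp$ split over $F$ and not above $S$,
\[
\rho_1(\Frob_\pp)_{\sss}\sim\theta(s_{\pp^c}(\pi))\sim s_\pp(\pi)\sim\rho(\Frob_\pp)_{\sss}.
\]
These primes of $E$ have density one, so $\chi=1$ by Proposition~\ref{prop:unique}(i). Hence setting $\rho_\pi(c)=g$ defines the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The representation $\rho_\pi$ is semisimple because $r$ is. We check its properties in turn.

\smallskip
\noindent(A1) and (A2). Let $\qq$ be a prime not above $S$. It is unramified in $E$, so $\rho_\pi$ is unramified at $\qq$. If $E_\pp=F_\qq$, then (A1) is Proposition~\ref{prop:E}(iii). If $\qq$ is inert, then $\rho_\pi(\Frob_\qq)_{\sss}$ and $s_\qq(\pi)$ lie outside $\hG$. They have the same spinor norm, and their images in $\OO_{2n}$ are conjugate. These images have determinant $-1$ and commute with themselves, so they are already conjugate under $\SO_{2n}$. By \eqref{eq:cover} we get $\rho_\pi(\Frob_\qq)_{\sss}\sim\pm s_\qq(\pi)$, and by \eqref{eq:zeta} the sign does not matter. This proves (A1). Property (A2) follows from (A1), Lemma~\ref{lem:prelim}(i) and Lemma~\ref{lem:extend}.

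\smallskip
\noindent(A3). The representation $\spin^+\oplus\spin^-$ is faithful. So the de Rham property and (c) follow from (V2) and Proposition~\ref{prop:E}(ii).

For (a), let $\nu$ be the dominant Hodge--Tate cocharacter at $\iota x$, and put $\nu_0=\lambda_x+\varrho-\frac d2\,\simil$. By (R3), $\nu$ and $\nu_0$ have the same weights in $\std$. Both have weight $w-d$ in $\cN$. Hence $\nu=\nu_0$ or $\nu=\theta\nu_0$. Since $\langle\varrho,\mu_\eps\rangle=d/2$ and $\langle\simil,\mu_\eps\rangle=1$, the bound in (V2) gives
\[
\langle\nu,\mu_\eps\rangle\le\langle\lambda_x,\mu_\eps\rangle=\langle\nu_0,\mu_\eps\rangle\qquad(\eps=\pm).
\]
If $\nu=\theta\nu_0$, these two inequalities force $\langle\nu_0,\mu_+\rangle=\langle\nu_0,\mu_-\rangle$. Then the last coordinate of $\nu_0$ is zero, and $\theta\nu_0=\nu_0$. So $\nu=\nu_0$ in either case.

For (b), the de Rham representation $\rho|_{\Gamma_{E_\pp}}$ is potentially semistable \cite{Ber}, so it has a $\hG$-valued Weil--Deligne representation. Under the assumption of (b), $\omega$ is crystalline at $\pp$, and $r$ is semistable by (R4). By \eqref{eq:cover}, inertia acts in the Weil--Deligne representation through a character with values in $\{\pm1\}$. As $\{\pm1\}$ is central, this character is invariant under Frobenius. It therefore extends to a character $\chi\colon\Gamma_{E_\pp}\to\{\pm1\}$, and $\chi\rho|_{\Gamma_{E_\pp}}$ is semistable. Its monodromy operator vanishes if that of $r$ does, which gives the crystalline case. When $\qq$ is unramified in $E$, the same argument applied to $\Gamma_{F_\qq}$ and $\LG$ produces $\chi$ on $\Gamma_{F_\qq}$.

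\smallskip
\noindent(A4). The Lie algebra of $\Spin_{2n}$ is $\bigwedge^2\std$. By (R5), a complex conjugation has trace $\frac12(0-2n)=-n$ on it.

\smallskip
\noindent(A5). By Lemma~\ref{lem:unip}(i), the Zariski closure of the image of $\Gamma_E$ in $\PSO_{2n}$ is connected and semisimple. It contains a regular unipotent element. By Dynkin's classification (see \cite[Thms.~A, B]{SaSe}), the subgroups with these properties are exactly those listed in (A5).

\smallskip
\noindent(A6). This follows from Proposition~\ref{prop:unique}(ii) and the Chebotarev theorem. Together with (A1), it also gives the uniqueness of $\rho_\pi$.
\end{proof}

\end{document}
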